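\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Rn{{\mathbb{R}^n}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}

\begin{document}

\title{Symmetrization in quasi-Banach function spaces and a characterization of compact embeddings of Besov-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper has two main results. The first is a solution of Ul'yanov's embedding problem in an arbitrary rearrangement-invariant power quasi-Banach function space over $\Rn$: we describe, up to constants, how large the rearrangement of a function can be when its modulus of smoothness of any given order has a prescribed majorant. This includes a P\'olya--Szeg\H{o} type principle, valid in a range where the usual one fails. The second is a characterization of continuous and of compact embeddings of the corresponding abstract Besov spaces into rearrangement-invariant quasi-Banach function spaces over bounded sets, together with the optimal target. No conditions are imposed on the Boyd indices or on the regularity of the smoothness parameter. As an illustration, we find optimal targets for Lipschitz spaces modelled upon Lorentz spaces $L_{p,q}$. For $p=1<q<\infty$ these targets are not Lorentz spaces.
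\end{abstract}

\section{Introduction}

By the P\'olya--Szeg\H{o} principle, radially decreasing functions are extremal in first order Sobolev inequalities. This fact is at the origin of the theorems which reduce continuity and compactness of Sobolev embeddings between rearrangement-invariant (r.i.) Banach function spaces to the same properties of a Hardy operator (cf.\ \cite{KP06}, \cite{KP08}).

The corresponding problem for moduli of smoothness goes back to Ul'yanov \cite{U}: given a majorant of $\omega_k(f,t)_L$, how large can the rearrangement $f^*$ be? For $L=L_p(\Rn)$, sharp answers were given by Kolyada \cite{K} ($k=1$, $1\le p<\infty$) and by Netrusov \cite{N} ($k\in\N$, $1<p<\infty$); see also \cite{GK} and \cite{DT}, and \cite{CGO11} for compact embeddings. Estimates in r.i.\ Banach function spaces were obtained in \cite{M}, \cite{MM} and \cite{GOTT} by means of symmetrization and $K$-functionals. Growth envelopes of the spaces $B^s_{p,q}(\Rn)$, including $0<p<1$, were computed in \cite{HS}.

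Caetano, Gogatishvili and Opic \cite{CGO} studied abstract Besov spaces $B(L,Y)$, where $L$ is a power quasi-Banach function space and the modulus of continuity is measured in a lattice $Y$. They proved that an embedding of $B(L,Y)$ into the absolutely continuous part of a space $Z(\Omega)$ is compact exactly when the unit ball has uniformly absolutely continuous quasi-norm in $Z(\Omega)$, and they gave sufficient conditions for this in the case of $B^s_{p,q}(\Rn)$. To decide when it happens for general r.i.\ spaces $L$ and $Z$, one has to solve Ul'yanov's problem in $L$. The usual tools are then missing. Functions in $L$ need not be locally integrable, and the symmetric rearrangement $f^\bigstar$ may have a much larger modulus of continuity than $f$ (see Remark \ref{rem:fails}).

We solve this problem for all $n,k\in\N$ and all r.i.\ power quasi-Banach function spaces $L$ (see Theorems \ref{thm:lower}, \ref{thm:upper} and \ref{thm:sym}). In particular, for each $f$ vanishing at infinity there is one function $g$ such that
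\[
f^\bigstar(x)\le g(x)\le Cf^\bigstar(cx)\qquad\text{and}\qquad \omega_k(g,t)_L\le C_L\,\omega_k(f,t)_L
\]
for all $t>0$ and all such $L$. The function $g$ is a sum of concentric bumps. Each bump is described by its height and by the rate at which its $k$-th differences concentrate on small sets (see Definition \ref{def:data}). The second parameter is invisible in Banach function spaces. The closest earlier result without convexity assumptions that we know is the inequality of Garsia and Rodemich \cite{GR}, which concerns $n=k=1$; we use it in that case.

We apply these results to characterize continuous and compact embeddings of abstract Besov spaces of any order into r.i.\ quasi-Banach function spaces over bounded measurable sets, and to find the optimal target (see Theorem \ref{thm:emb} and Corollary \ref{cor:opt}). The conditions involve only a discrete Hardy operator and monotone functions of one variable.

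Finally, we determine the best rate of concentration for three classes of spaces $L$, which makes the conditions explicit (see Proposition \ref{prop:ext}). An application to Lipschitz spaces over Lorentz spaces shows that the new parameter cannot be dispensed with (see Theorem \ref{thm:lip} and Remark \ref{rem:needed}).

\section{Notation and Preliminaries}

The numbers $n,k\in\N$ are fixed. The letters $c,C$ denote positive constants which depend only on $n$ and $k$. The constants hidden in $\lesssim$ and $\approx$ may also depend on the function spaces involved. We write $|E|$ for Lebesgue measure, $\chi_E$ for the characteristic function and $B(a,r)$ for a closed ball.

If $f$ is a function on a measure space, $\mu_f(\lambda)$ is the measure of $\{|f|>\lambda\}$, and $f^*(\tau):=\inf\{\lambda>0:\mu_f(\lambda)\le\tau\}$. We put $f^*(\infty):=\lim_{\tau\to\infty}f^*(\tau)$, $f^{**}(\tau):=\tau^{-1}\int_0^\tau f^*$ and $f^\bigstar(x):=f^*(|B(0,|x|)|)$, $x\in\Rn$.

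We use the terminology of \cite{CGO}. A \emph{quasi-Banach function lattice} (q-BFL) is given by a quasi-norm on measurable functions which is monotone in $|f|$ and satisfies $\|f_m\|\uparrow\|f\|$ whenever $0\le f_m\uparrow f$ a.e. It is a \emph{quasi-Banach function space} (q-BFS) if it contains $\chi_E$ for all $E$ of finite measure, and it is r.i.\ if $\|f\|$ depends only on $f^*$. A q-BFS $L$ is a \emph{power} q-BFS if $f\mapsto\||f|^{1/a}\|_L^a$ is equivalent to a Banach function norm for some $a\in(0,1]$. Banach function spaces and the Lorentz spaces $L_{p,q}$, $0<p<\infty$, $0<q\le\infty$, are examples.

\emph{Throughout the paper, $L$ is an r.i.\ power q-BFS over $\Rn$.} For a function $\phi$ on any measure space we put $\|\phi\|_L:=\|\phi^\bigstar\|_L$. By the Aoki--Rolewicz theorem, there is $\eta\in(0,1]$ with $\|\sum_i|f_i|\|_L^\eta\lesssim\sum_i\|f_i\|_L^\eta$. Applying this to disjointly supported copies of the functions $\varepsilon_i\psi$, we see that, for $N_i\in\N$ and $\varepsilon_i>0$,
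\begin{equation}\label{eq:copies}
\mu_\phi(\lambda)\le\sum_iN_i\,\mu_\psi(\lambda/\varepsilon_i)\ \text{ for all }\lambda>0
\quad\Longrightarrow\quad
\|\phi\|_L^\eta\lesssim\|\psi\|_L^\eta\sum_iN_i\varepsilon_i^\eta .
\end{equation}
In particular, dilations are bounded in $L$. If $Z$ is an r.i.\ q-BFS over a set $\Omega\subset\Rn$ of finite measure, $\|\phi\|_Z$ denotes the quasi-norm of a function on $\Omega$ with rearrangement $\phi^*\chi_{(0,|\Omega|)}$. In the same way, $\|\phi^*(\cdot/N)\|_Z\lesssim\|\phi\|_Z$ for each fixed $N$.

Let $T_hf:=f(\cdot+h)$, $\Delta_h^k:=(T_h-\mathrm{id})^k$ and
\[
\omega_k(f,t)_L:=\sup_{|h|\le t}\|\Delta_h^kf\|_L,\qquad t>0 .
\]
The identity
\begin{equation}\label{eq:double}
\Delta_{2h}^k=\sum_{i=0}^k\binom ki T_{ih}\Delta_h^k
\end{equation}
gives $\omega_k(f,2t)_L\lesssim\omega_k(f,t)_L$, which we use without further mention.

We need two published results. By \cite[Thm.~3.17]{CGO}, a subset $K$ of a q-BFS $Z$ over a set of finite measure is precompact if it is precompact in measure and $\sup_{f\in K}\|f\chi_E\|_Z\to0$ as $|E|\to0$. By the theorem of Garsia and Rodemich \cite{GR}, if $f\ge0$ is measurable on $(0,1)$, $\Psi\ge0$ is non-decreasing and $\delta>0$, then
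\begin{equation}\label{eq:GR}
\iint_{|x-y|\le\delta}\Psi(|f^*(x)-f^*(y)|)\,dx\,dy\le\iint_{|x-y|\le\delta}\Psi(|f(x)-f(y)|)\,dx\,dy,
\end{equation}
where $x,y$ run over $(0,1)$.

If $w$ is a finite word of zeros and ones, $|w|$ is its length and $[w]\subset\{0,1\}^\N$ is the set of sequences beginning with $w$. The word formed by the first $s$ terms of $y\in\{0,1\}^\N$ is denoted by $y|s$.

\section{A lower estimate for moduli of smoothness}

\begin{defn}\label{def:data}
A sequence $b=(b_j)_{j\in\Z}$ of non-negative numbers is \emph{admissible} if $\sum_{j\le0}b_j<\infty$. For such $b$ and $l\in\Z$ we put
\[
Hb:=\sum_{j\in\Z}b_j\chi_{(0,2^{-jn})},\qquad H_lb:=\sum_{j>l}b_j\chi_{(0,2^{-jn})}.
\]
A \emph{concentration sequence} is a sequence $(\vartheta_s)_{s=0}^\infty$ of non-increasing functions on $(0,1)$ such that
\[
\vartheta_0=1,\qquad \vartheta_s\le\vartheta_{s+1}\le2\vartheta_s .
\]
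By $\Theta$ we denote the set of all families $\theta=(\theta_{j,s})$ such that $(\theta_{j,s})_{s=0}^\infty$ is a concentration sequence for every $j\in\Z$. Let $W_l=W_l(b,\theta)$ be the function
\[
(j,u)\mapsto2^{(j-l)k}\,b_j\,\theta_{j,l-j}(u),\qquad j\le l,\quad 0<u<1,
\]
where the $j$-th copy of $(0,1)$ carries the measure $2^{-jn}\,du/\theta_{j,l-j}(u)$. Finally,
\[
\Phi_L(b,\theta;t):=\|W_l(b,\theta)\|_L+\|H_lb\|_L\qquad\text{if }\ 2^{-l-1}<t\le2^{-l}.
\]
\end{defn}

To see what $W_l$ means, take a smooth bump of height $b_j$ and radius $2^{-j}$. Its $k$-th differences of step $2^{-l}$, $l\ge j$, have size about $2^{(j-l)k}b_j$ on a set of measure about $2^{-jn}$. The differences of a rougher bump are $\theta$ times larger on a set which is $\theta$ times smaller.

In this section $f$ is a function on $\Rn$ with $f^*(\tau)<\infty$ for all $\tau>0$. We fix an everywhere finite Borel representative and put
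\[
D(t,\lambda):=\sup_{|h|\le t}\mu_{\Delta_h^kf}(\lambda),\qquad d_t(\tau):=\sup_{|h|\le t}(\Delta_h^kf)^*(\tau).
\]
Since $d_t(\tau)>\lambda$ if and only if $D(t,\lambda)>\tau$, the distribution function of $d_t$ is $D(t,\cdot)$. The next lemma is the only place where we use that $L$ is a power q-BFS.

\begin{lem}\label{lem:average}
If $d_t(\tau)>\lambda$, then the set
\[
V:=\{v\in B(0,(k+1)t):\ \mu_{\Delta_v^kf}(2^{-k-1}\lambda)>\tau/(2k)\}
\]
satisfies $|V|\ge|B(0,t)|/(2k)$. Moreover, $\|d_t\|_L\lesssim\omega_k(f,t)_L$.
\end{lem}

\begin{proof}
Choose $h\in B(0,t)$ with $\mu_{\Delta_h^kf}(\lambda)>\tau$. We use the identity
\[
\Delta_h^kf(x)=\sum_{i=1}^k(-1)^i\binom ki\big(\Delta_{iu}^kf(x+ih)-\Delta_{h+iu}^kf(x)\big)
\]
(cf.\ \cite{JS}), obtained by summing $(-1)^{i+j}\binom ki\binom kjf(x+jh+iju)$ over $0\le i,j\le k$ in both orders. It shows that, for every $u\in B(0,t)$, one of the $2k$ vectors $iu$, $h+iu$ lies in $V$. Hence $|B(0,t)|\le2k|V|$.

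Consequently, with $a$ from the definition of a power q-BFS,
\[
d_t(\tau)^a\le Ct^{-n}\int_{B(0,(k+1)t)}\big((\Delta_v^kf)^*(\tau/(2k))\big)^a\,dv .
\]
Minkowski's integral inequality in a Banach function space (\cite[Lem.~4.2]{CGO}) gives $\|d_t\|_L\lesssim\omega_k(f,(k+1)t)_L\lesssim\omega_k(f,t)_L$.
\end{proof}

The heights $b_j$ will be the increments of the following sequence. As in \cite{S}, medians replace averages, which may not exist.

\begin{lem}\label{lem:heights}
There is a non-decreasing sequence $(A_j)_{j\in\Z}$ such that
\begin{gather}
f^*(2^{-(j+1)n})\le A_j\le Cf^*(c2^{-jn}),\label{eq:A1}\\
A_j-A_l\le C\,d_{2^{-l}}(c2^{-jn})\qquad\text{for all }\ l<j.\label{eq:A2}
\end{gather}
\end{lem}

\begin{proof}
Fix $c_0\in(0,2^{-n-1}]$ with $8kc_0<|B(0,1)|$, and put $\tau_j:=c_02^{-jn}$ and $B_j:=B(0,2^{-j})$. Let
\[
P_h:=\mathrm{id}-(\mathrm{id}-T_h)^k=\sum_{i=1}^k(-1)^{i+1}\binom kiT_{ih}.
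\]
Let $F_j(x)$ be a median of $|P_uf(x)|$, where $u$ is uniformly distributed in $B_j$, and let $G_j:=\sup_xF_j(x)$. With probability greater than $1/2$ we have $|f(x+iu)|\le f^*(\tau_j)$ for $i=1,\dots,k$. Thus $G_j\le2^kf^*(\tau_j)$.

Let $l<j$ and $\lambda:=d_{2^{-l}}(\tau_j)$. Since $P_h-P_u=P_h(\mathrm{id}-P_u)-P_u(\mathrm{id}-P_h)$,
\[
|P_hf(x)-P_uf(x)|\le\sum_{i=1}^k\binom ki\big(|\Delta_u^kf(x+ih)|+|\Delta_h^kf(x+iu)|\big).
\]
Let $h\in B_l$ and $u\in B_j$ be independent and uniformly distributed. Fixing first the step of the difference, we see that each of the $2k$ differences on the right exceeds $\lambda$ with probability at most $\tau_j/|B_j|<1/(8k)$. On the other hand, with probability at least $1/4$ both $|P_uf(x)|\ge F_j(x)$ and $|P_hf(x)|\le F_l(x)$. Therefore $F_j(x)\le F_l(x)+2^{k+1}\lambda$ for every $x$, and
\begin{equation}\label{eq:G}
G_j\le G_l+2^{k+1}d_{2^{-l}}(\tau_j).
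\end{equation}

If $|f(x)|>G_j+d_{2^{-j}}(\tau_j)$, then $|\Delta_u^kf(x)|>d_{2^{-j}}(\tau_j)$ for at least half of the points $u\in B_j$. By Fubini's theorem, such $x$ form a set of measure at most $2\tau_j\le2^{-(j+1)n}$. Put
\[
A_j:=\sup_{i\le j}\big(G_i+d_{2^{-i}}(\tau_i)\big).
\]
As $d_t(\tau)\le2^kf^*(\tau/(k+1))$, we obtain \eqref{eq:A1}. If $l<i\le j$, then \eqref{eq:G} gives $G_i+d_{2^{-i}}(\tau_i)\le A_l+(2^{k+1}+1)d_{2^{-l}}(\tau_j)$, which proves \eqref{eq:A2}.
\end{proof}

Next we show that a large difference forces large differences at smaller scales. Given $\phi:\R\to\mathbb{C}$ and an interval $I=[r,r+\ell)$, put
\[
\delta(I):=\ell^{1-k}|\Delta_\ell^k\phi(r)|,\qquad
\gamma(I):=\sum_{i=0}^{k-1}\delta(I-i\ell),\qquad
\kappa(I):=\inf\sum_{J\in\mathcal P}\gamma(J).
\]
The infimum is taken over all finite partitions $\mathcal P$ of $I$ obtained by repeated bisection, including $\mathcal P=\{I\}$. If $I_0,I_1$ are the halves of $I$, then clearly
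\begin{equation}\label{eq:kappa}
\kappa(I)\le\gamma(I),\qquad\kappa(I)\le\kappa(I_0)+\kappa(I_1).
\end{equation}

\begin{lem}\label{lem:content}
For every $I$ we have $\delta(I)\le\sum_{i=0}^{k-1}\kappa(I+i|I|)$.
\end{lem}

\begin{proof}
We may assume that $I=[0,1)$. Let $\mathcal P$ be a finite partition of $[0,k)$ into dyadic intervals of length at most $1$. We have to show that $\delta(I)\le\sum_{J\in\mathcal P}\gamma(J)$.

Let $\beta_1,\beta_2,\dots$ be independent random variables with $\mathbb P(\beta_s=i)=2^{-k}\binom ki$, and let $Y_s:=\sum_{r=1}^s2^{-r}\beta_r$. By \eqref{eq:double}, $M_s:=2^{sk}\Delta_{2^{-s}}^k\phi(Y_s)$, $s\ge0$, is a martingale. The variable $2^sY_s$ is distributed as a sum of $k$ independent variables, each uniform on $\{0,\dots,2^s-1\}$. So it takes any given value with probability at most $2^{-s}$.

The intervals $K_s:=[Y_s,Y_s+k2^{-s})$ decrease, and $K_s$ is a union of $k$ dyadic intervals of length $2^{-s}$. Let $\sigma$ be the first $s$ such that $K_s$ contains some $J\in\mathcal P$ with $|J|=2^{-s}$. This stopping time is bounded. Indeed, let $2^{-r}$ be the least length occurring in $\mathcal P$. Then $Y_r$ lies in some $J\in\mathcal P$ with $|J|=2^{-s}$, $s\le r$, and $Y_r\in K_s$ implies $J\subset K_s$.

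At time $\sigma$ we have $[Y_\sigma,Y_\sigma+2^{-\sigma})=J-i|J|$ for some $J\in\mathcal P$ and $0\le i<k$. For given $J$ and $i$ this has probability at most $|J|$, and then $|M_\sigma|=\delta(J-i|J|)/|J|$. Hence
$\delta(I)=|M_0|\le\mathbb E|M_\sigma|\le\sum_{J\in\mathcal P}\gamma(J)$.
\end{proof}

\begin{lem}\label{lem:density}
Let $\nu$ be a probability measure on $\{0,1\}^\N$ and
\[
\psi_s(y):=\inf_{r\ge s}2^r\nu([y|r]),\qquad s=0,1,\dots
\]
Then $\psi_0\le1$, $\psi_s\le\psi_{s+1}\le2\psi_s$, $\nu\{\psi_0\ge1/2\}\ge1/2$ and, for all $\alpha>0$,
\[
\int_{\{\psi_s>\alpha\}}\frac{d\nu}{\psi_s}\le2^{1-s}\sum_{i=0}^\infty\#\{w:\ |w|=s,\ 2^s\nu([w])>2^i\alpha\}.
\]
\end{lem}

\begin{proof}
The first two assertions are obvious. Let $|w|=s$ and $\beta>0$. The set $[w]\cap\{\psi_s<\beta\}$ is a disjoint union of cylinders $[v]\subset[w]$ with $\nu([v])<\beta2^{-|v|}$. Its measure is therefore at most $\beta2^{-s}$. For $s=0$ and $\beta=1/2$ this is the third assertion. It also follows that the set $[w]\cap\{2^i\alpha<\psi_s\le2^{i+1}\alpha\}$ contributes at most $2^{1-s}$ to the integral. This set is empty unless $2^s\nu([w])>2^i\alpha$.
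\end{proof}

\begin{thm}\label{thm:lower}
Let $f$ be a measurable function on $\Rn$ with $f^*(\tau)<\infty$ for all $\tau>0$. Then there are an admissible $b$ and $\theta\in\Theta$ such that
\begin{equation}\label{eq:size}
f^*(\tau)\le C\big(Hb(\tau)+f^*(\infty)\big),\qquad Hb(\tau)\le Cf^*(c\tau),\qquad\tau>0,
\end{equation}
and such that, for every r.i.\ power q-BFS $L$,
\begin{equation}\label{eq:lower}
\Phi_L(b,\theta;t)\lesssim\omega_k(f,t)_L,\qquad t>0 .
\end{equation}
The constant in \eqref{eq:lower} depends only on $n$, $k$ and $L$.
\end{thm}

\begin{proof}
By \eqref{eq:copies} and Lemma \ref{lem:average}, it is enough to achieve \eqref{eq:size} together with
\begin{align}
H_lb(\tau)&\le C\,d_{C2^{-l}}(c\tau),\label{eq:goal1}\\
\mu_{W_l}(\lambda)&\le C\sum_{i,m=0}^\infty D(C2^{-l},c2^{i+m/2}\lambda)\label{eq:goal2}
\end{align}
for all $l\in\Z$ and $\tau,\lambda>0$.

\smallskip
\emph{Step 1: the sequence $b$.} Put $b_j:=A_j-A_{j-1}$, with $A_j$ from Lemma \ref{lem:heights}. On $[2^{-(j+1)n},2^{-jn})$ we have $Hb=A_j-\lim_{i\to-\infty}A_i$ and $H_lb=(A_j-A_l)_+$. So \eqref{eq:A1} and \eqref{eq:A2} give \eqref{eq:size} and \eqref{eq:goal1}.

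Let $U:=B(0,2k+2)\setminus\{0\}$. By \eqref{eq:A2}, $b_j\le Cd_{2^{1-j}}(c2^{-jn})$. Hence, if $b_j>0$, Lemma \ref{lem:average} provides a Borel set $E_j\subset\Rn\times U$ such that
\begin{equation}\label{eq:E}
|E_j|=c_12^{-jn},\qquad|\Delta_{2^{-j}h}^kf(x)|\ge c_2b_j\quad\text{for all }(x,h)\in E_j,
\end{equation}
where $c_1,c_2>0$ depend only on $n,k$. If $b_j=0$, we put $E_j:=\emptyset$. We write $a_j:=2^{j(k-1)}b_j$. In dimension one these choices have to be modified.

Let $n=1$ and $k\ge2$. We keep $b_j$ and $E_j$ if $2^{j/2}b_j\ge2^{i/2}b_i$ for all $i<j$, and replace them by $0$ and $\emptyset$ otherwise. For every $j$, the maximum of $2^{i/2}b_i$ over $i\le j$ is attained at an index $i$ which is kept, and $b_j\le2^{(i-j)/2}b_i$. So $Hb$ decreases by a factor of at most $4$, and \eqref{eq:size}, \eqref{eq:goal1} remain valid. In addition, we now have
\begin{equation}\label{eq:growth}
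a_i\le2^{(i-j)/2}a_j\qquad\text{whenever }i\le j\text{ and }b_j>0.
\end{equation}

Let $n=k=1$. Apply \eqref{eq:GR}, rescaled, to $|f|$ on $(-N,N)$ with $\Psi=\chi_{(\lambda,\infty)}$ and $\delta=2t$, and let $N\to\infty$. By Fatou's lemma, the set $Q:=\{\tau>0:f^*(\tau)-f^*(\tau+t)>\lambda\}$ satisfies $t|Q|\le4tD(2t,\lambda)$. Put $\tilde f(x):=f^*(|x|)$, $\tilde f(0):=0$. For $|h|\le t$ we get
\[
\mu_{\Delta_h\tilde f}(\lambda)\le4|Q|\le16D(2t,\lambda).
\]
Thus it suffices to prove \eqref{eq:goal1} and \eqref{eq:goal2} with $D$ and $d_t$ computed from $\tilde f$, and from now on all differences are those of $\tilde f$. We take
\[
A_j:=f^*(2^{-j-1}),\quad b_j:=A_j-A_{j-1},\quad E_j:=(2^{-j-2},2^{-j-1}]\times[1,2]\ \text{ if }b_j>0 .
\]
Then \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:E} hold because $f^*$ is monotone, and \eqref{eq:size}, \eqref{eq:goal1} follow as before.

\smallskip
\emph{Step 2: dyadic grids on lines.} Let $\Xi$ be the set of triples $\xi=(x,h,\zeta)$ with $h\in U$, $x\in\Rn$, $0\le x\cdot h<|h|^2$ and $\zeta=(\zeta_i)_{i\ge0}$, $\zeta_i\in\{0,1\}$. It carries the measure $d\xi=dx\,dh\,d\zeta$, where $d\zeta$ is the fair coin-tossing measure. For $l\in\Z$ let $\cD_l$ be the partition of $\R$ into the intervals $I=[r_I,r_I+2^{-l})$ with
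\[
r_I\in\sum_{0\le i<-l}\zeta_i2^i+2^{-l}\Z .
\]
Then $\cD_{l+1}$ arises from $\cD_l$ by bisection. Put $x_I:=x+r_Ih$. For every Borel function $F\ge0$,
\begin{equation}\label{eq:count}
\int_\Xi\sum_{I\in\cD_l}F(x_I,h)\,d\xi=2^l\int_U\int_\Rn F(x,h)\,dx\,dh .
\end{equation}
Indeed, the translates of the slab $\{0\le x\cdot h<|h|^2\}$ by $\Z h$ tile $\Rn$. If $l\ge0$, the points $r_I$ form $2^l$ cosets of $\Z$. If $l<0$, they are integers, and each integer occurs with probability $2^l$.

For fixed $\xi$ we define $\delta,\gamma,\kappa$ by means of $\phi(r):=f(x+rh)$. Thus
\begin{equation}\label{eq:delta}
\delta(I)=2^{l(k-1)}|\Delta_{2^{-l}h}^kf(x_I)|,\qquad I\in\cD_l .
\end{equation}
All the objects below arise from these numbers and the sets $E_j$ by countably many operations, so they depend measurably on $\xi$.

\smallskip
\emph{Step 3: roots.} Let $I\in\cD_j$ and $(x_I,h)\in E_j$. By \eqref{eq:E} and Lemma \ref{lem:content}, one of the intervals $R=I+i|I|$, $0\le i<k$, satisfies
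\begin{equation}\label{eq:root}
\kappa(R)\ge c_2a_j/k .
\end{equation}
We \emph{mark} the first such interval. Let $N_j(\xi)$ be the number of marked intervals in $\cD_j$. It is zero if $b_j=0$. Otherwise \eqref{eq:count} gives
\[
\frac{c_1}k\,2^{-j(n-1)}\le\int_\Xi N_j\,d\xi\le c_12^{-j(n-1)} .
\]
If $n=1$, every marked interval is called a \emph{root}. If $n\ge2$, a marked interval is called a root when it contains at most $4k$ marked intervals, itself included. In the latter case at most $(4k)^{-1}\sum_{i\ge j}N_i$ marked intervals of $\cD_j$ fail to be roots, and the integral of this quantity is at most $c_1(2k)^{-1}2^{-j(n-1)}$. So, in all cases,
\begin{equation}\label{eq:roots}
\frac{c_1}{2k}\,2^{-j(n-1)}\le\int_\Xi\#\{\text{roots in }\cD_j\}\,d\xi\le c_12^{-j(n-1)}\qquad\text{if }b_j>0 .
\end{equation}

Unless $n=1$ and $k\ge2$, a chain of nested roots has at most $4k$ members. For $n\ge2$ this holds by definition. For $n=k=1$ it holds because a root $R\in\cD_j$ satisfies $x+Rh\subset(2^{-j-2},2^{-j+2})$.

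\smallskip
\emph{Step 4: measures on the roots.} We proceed as in the proof of Frostman's lemma. Give a root $R\in\cD_j$ the mass $\nu_R(R)=1$. Divide the mass of each dyadic $J\subset R$ between its halves in the ratio $\kappa(J_0):\kappa(J_1)$, or equally if both numbers vanish. Identifying dyadic subintervals of $R$ with words, we obtain a probability measure $\nu_R$ on $\{0,1\}^\N$. By \eqref{eq:kappa} and induction, $\nu_R(J)\le\kappa(J)/\kappa(R)$. Together with \eqref{eq:root}, this gives $a_j\nu_R(J)\le C\gamma(J)$.

Let $m=m(R,J)$ be the number of roots $R'$ with $J\subset R'\subsetneq R$. We claim that
\begin{equation}\label{eq:flow}
a_j\,\nu_R(J)\le C2^{-m/2}\gamma(J).
\end{equation}
This is clear when $m<4k$. So let $n=1$ and $k\ge2$, and let $R'\in\cD_{j'}$ be the smallest root containing $J$. Then $j'\ge j+m$. The rule for dividing mass does not depend on the root, so $\nu_R(J)=\nu_R(R')\nu_{R'}(J)\le\nu_{R'}(J)$. By \eqref{eq:growth}, $a_j\nu_R(J)\le2^{-m/2}a_{j'}\nu_{R'}(J)$, and \eqref{eq:flow} follows.

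\smallskip
\emph{Step 5: the family $\theta$.} If $b_j=0$, put $\theta_{j,s}:=1$. Let $b_j>0$, and let $\psi_s^R$ be the functions associated with $\nu_R$ in Lemma \ref{lem:density}. Consider all triples $(\xi,R,y)$ such that $R\in\cD_j$ is a root for $\xi$ and $\psi_0^R(y)\ge1/2$. We equip this set with the measure $d\nu_R(y)\,d\xi$, summed over $R$. By \eqref{eq:roots} and Lemma \ref{lem:density}, its total mass $z_j$ is finite and $z_j\ge c2^{-j(n-1)}$. Divide the measure by $z_j$ and let $\theta_{j,s}$ be the non-increasing rearrangement of $\psi_s^R(y)/\psi_0^R(y)$. Rearrangement preserves inequalities, so $\theta\in\Theta$.

Fix $l$ and $\lambda$. For $j\le l$ with $b_j>0$ write $s=l-j$ and $\alpha_j:=2^{sk-1}\lambda/b_j$. Since $\psi_s^R\le\psi_s^R/\psi_0^R\le2\psi_s^R$ on our set of triples,
\[
\mu_{W_l}(\lambda)=\sum_j2^{-jn}\int_{\{\theta_{j,s}>2\alpha_j\}}\frac{du}{\theta_{j,s}}
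\le\sum_j\frac{2^{-jn}}{z_j}\int_\Xi\ \sum_{\text{roots }R\in\cD_j}\int_{\{\psi_s^R>\alpha_j\}}\frac{d\nu_R}{\psi_s^R}\,d\xi .
\]
We apply Lemma \ref{lem:density} and note that $2^{-jn}z_j^{-1}2^{1-s}\le C2^{-l}$. This gives
\[
\mu_{W_l}(\lambda)\le C2^{-l}\sum_{i=0}^\infty\int_\Xi\#\mathcal Q_i\,d\xi,
\]
where $\mathcal Q_i$ is the set of pairs $(R,J)$ such that $R\in\cD_j$ is a root, $j\le l$, $J\in\cD_l$, $J\subset R$ and $2^{-l(k-1)}a_j\nu_R(J)>2^{i-1}\lambda$.

Take such a pair and let $m=m(R,J)$. By \eqref{eq:flow} and \eqref{eq:delta}, one of the $k$ intervals $I\in\cD_l$ occurring in the definition of $\gamma(J)$ satisfies $|\Delta_{2^{-l}h}^kf(x_I)|>c2^{i+m/2}\lambda$. Moreover, $J$ and $m$ determine $R$. Therefore
\[
\#\mathcal Q_i\le k\sum_{m=0}^\infty\#\{I\in\cD_l:\ |\Delta_{2^{-l}h}^kf(x_I)|>c2^{i+m/2}\lambda\},
\]
and \eqref{eq:goal2} follows from \eqref{eq:count}.
\end{proof}

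\section{A symmetrization principle in quasi-Banach function spaces}

We now show that every pair $(b,\theta)$ is realized by a function. The first lemma is a converse of Lemma \ref{lem:density}.

\begin{lem}\label{lem:tree}
For every concentration sequence $(\vartheta_s)$ there is a probability measure $\nu$ on $\{0,1\}^\N$ such that, for all $s\ge0$ and $\lambda>0$,
\[
\#\{w:\ |w|=s,\ 2^s\nu([w])>2\lambda\}\le2^{s+1}\int_{\{\vartheta_s>\lambda\}}\frac{du}{\vartheta_s(u)} .
\]
\end{lem}

\begin{proof}
The measures $d\rho_s:=2^{s+1}du/\vartheta_s(u)$ satisfy $\rho_s\le\rho_{s+1}\le2\rho_s$. To each word $w$ of length $s$ we assign a set $J_w$, which is either empty or a left-closed interval with $1\le\rho_s(J_w)<2$. The empty word gets $[1/2,1)$. If $\rho_{s+1}(J_w)<2$, we put $J_{w0}:=J_w$ and $J_{w1}:=\emptyset$. Otherwise $2\le\rho_{s+1}(J_w)<4$, and we cut $J_w$ into two intervals $J_{w0},J_{w1}$ of equal $\rho_{s+1}$-measure. Define $\nu([w]):=2|J_w|$. If $J_w\neq\emptyset$, then
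\[
2^s\nu([w])=\int_{J_w}\vartheta_s\,d\rho_s\le2\vartheta_s(\min J_w).
\]
Suppose that $N\ge1$ words of length $s$ satisfy $2^s\nu([w])>2\lambda$, and let $u_0$ be the largest of the corresponding points $\min J_w$. Then $\vartheta_s>\lambda$ on $(0,u_0)$. This interval contains $(0,1/2)$ and $N-1$ non-empty intervals $J_w$. Hence $\rho_s\{\vartheta_s>\lambda\}\ge N$.
\end{proof}

\begin{lem}\label{lem:bump}
There is $\varrho=\varrho(n,k)>n$ with the following property. For every concentration sequence $(\vartheta_s)$ there is a function $S_\vartheta$ such that
\[
\chi_{B(0,n)}\le S_\vartheta\le C\chi_{B(0,\varrho)}
\]
and such that, whenever $s\ge0$ and $|h|\le2^{-s}$, the function $\Delta_h^kS_\vartheta$ vanishes outside $\{n\le|x|\le\varrho\}$ and
\begin{equation}\label{eq:bump}
\big|\{|\Delta_h^kS_\vartheta|>C2^{-sk}\lambda\}\big|\le C\int_{\{\vartheta_s>\lambda\}}\frac{du}{\vartheta_s(u)},\qquad\lambda>0 .
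\end{equation}
\end{lem}

\begin{proof}
We start from a box spline (cf.\ \cite{BHR}). Any $n$ of the vectors $v_i:=(1,i,\dots,i^{n-1})$, $i=0,\dots,n+k-1$, are linearly independent. Let $S$ be the density of $\sum_{i=1}^{n+k-1}U_iv_i$, where the $U_i$ are independent and uniform on $(0,1)$. For $A\subset\{1,\dots,n+k-1\}$ put $\partial_A:=\prod_{i\in A}\partial_{v_i}$. Then $\partial_AS$ is a finite linear combination of translates of the law of $\sum_{i\ge1,\,i\notin A}U_iv_i$. So it is a bounded function if $\#A=k-1$. If $\#A=k$, it is supported in finitely many hyperplanes, none of which is parallel to $v_0$.

For $m\le k$, the operators $\partial_A$ with $A\subset\{1,\dots,n+m-1\}$ and $\#A=m$ span all derivatives of order $m$. Indeed, there are $\binom{n+m-1}m$ of them. They are linearly independent, because at a non-zero vector orthogonal to the $n-1$ vectors $v_i$, $1\le i\le n+m-1$, $i\notin A$, only the symbol of $\partial_A$ is non-zero.

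Thus the derivatives of $S$ of order $k-1$ are bounded, and $S$ is locally a polynomial of degree less than $k$ outside a finite union $\Sigma$ of hyperplanes transversal to $v_0$. (We take $S$ continuous if $k\ge2$. If $k=1$, it is a multiple of the characteristic function of a parallelepiped.) After a translation, a dilation and a multiplication by a constant, we may assume that $B(0,n+k+1)$ does not meet $\Sigma$ and that $S\ge1$ on this ball. For $|h|\le2^{-s}$,
\begin{equation}\label{eq:spline}
|\Delta_h^kS|\le C2^{-s(k-1)}\chi_{\{\operatorname{dist}(\cdot,\Sigma)\le k2^{-s}\}} .
\end{equation}

Take $\nu$ from Lemma \ref{lem:tree}, let $r(y):=\sum_{i\ge1}2^{-i}y_i$ and define
\[
S_\vartheta(x):=\int S(x-r(y)v_0)\,d\nu(y).
\]
Since $|v_0|=1$, only \eqref{eq:bump} needs a proof once $\varrho$ is large enough. For $|w|=s$, let $\Gamma_w$ be the set of all $x\in B(0,\varrho)$ such that $\operatorname{dist}(x-r(y)v_0,\Sigma)\le k2^{-s}$ for some $y\in[w]$. Then $|\Gamma_w|\le C2^{-s}$. By transversality, each $x$ lies in at most $C$ of these sets. So \eqref{eq:spline} gives
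\[
|\Delta_h^kS_\vartheta|\le C2^{-sk}\max_{|w|=s}2^s\nu([w])\chi_{\Gamma_w},
\]
and \eqref{eq:bump} follows from Lemma \ref{lem:tree}.
\end{proof}

\begin{thm}\label{thm:upper}
For every admissible $b$ and every $\theta\in\Theta$ there is a function $g$ on $\Rn$ such that
\begin{equation}\label{eq:gsize}
\sum_jb_j\chi_{B(0,n2^{-j})}\le g\le C\sum_jb_j\chi_{B(0,\varrho2^{-j})}
\end{equation}
and such that, for every r.i.\ power q-BFS $L$,
\[
\omega_k(g,t)_L\lesssim\Phi_L(b,\theta;t),\qquad t>0 .
\]
In particular, $Hb(\tau)\le g^*(\tau)\le CHb(c\tau)$ for all $\tau>0$.
\end{thm}

\begin{proof}
Let $S_j$ be the function from Lemma \ref{lem:bump} for the sequence $(\theta_{j,s})_s$. Put $g_j(x):=b_jS_j(2^jx)$ and $g:=\sum_jg_j$. Then \eqref{eq:gsize} holds, and it implies the bounds for $g^*$.

Let $|h|\le2^{-l}$. The rearrangement of $\sum_{j>l}g_j$ is at most $CH_lb(c\,\cdot)$, so $\|\Delta_h^k\sum_{j>l}g_j\|_L\lesssim\|H_lb\|_L$. For $j\le l$, the function $\Delta_h^kg_j$ is supported in the annulus $\{n2^{-j}\le|x|\le\varrho2^{-j}\}$. These annuli have bounded overlap. Hence \eqref{eq:bump}, with $s=l-j$, gives
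\[
\Big|\Big\{\Big|\Delta_h^k\sum_{j\le l}g_j\Big|>C\lambda\Big\}\Big|
\le C\sum_{j\le l}2^{-jn}\int_{\{2^{(j-l)k}b_j\theta_{j,l-j}>\lambda\}}\frac{du}{\theta_{j,l-j}}=C\mu_{W_l}(\lambda).
\]
It remains to apply \eqref{eq:copies}.
\end{proof}

Together, Theorems \ref{thm:lower} and \ref{thm:upper} give the symmetrization principle and the solution of Ul'yanov's problem.

\begin{thm}\label{thm:sym}
\emph{(a)} Let $f$ be measurable and finite a.e.\ on $\Rn$, with $f^*(\infty)=0$. Then there is a function $g$ such that $f^\bigstar(x)\le g(x)\le Cf^\bigstar(cx)$ for $x\ne0$ and
\[
\omega_k(g,t)_L\lesssim\omega_k(f,t)_L
\]
for all $t>0$ and all r.i.\ power q-BFS $L$. The constant depends only on $n,k,L$.

\emph{(b)} Let $\omega$ and $\phi$ be non-negative functions on $(0,\infty)$. There is a function $f$ with $f^*(\infty)=0$, $\phi\le f^*<\infty$ and $\omega_k(f,\cdot)_L=O(\omega)$ on $(0,\infty)$ if and only if there are an admissible $b$ and $\theta\in\Theta$ with $\phi\le Hb$ and $\Phi_L(b,\theta;\cdot)=O(\omega)$ on $(0,\infty)$.
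\end{thm}

\begin{proof}
Take $(b,\theta)$ from Theorem \ref{thm:lower} and multiply $b$ by a constant so that $f^*\le Hb$. This proves the necessity in (b). The sufficiency is Theorem \ref{thm:upper}. The function $g$ given by that theorem satisfies (a), by \eqref{eq:size} and \eqref{eq:gsize}.
\end{proof}

\begin{rem}\label{rem:fails}
One cannot take $g=f^\bigstar$ in (a), even for $k=1$. Let $n\ge2$ and $0<p<1$. Put $f(x):=\sum_{i=1}^nN^{-i}\lfloor Nx_i\rfloor$ on $[0,1)^n$ and $f:=0$ elsewhere. Inside the cube, $f$ has jumps of size at most $1/N$ across faces of total area at most $nN$. So $\omega_1(f,t)_{L_p}^p\lesssim tN^{1-p}$ for small $t$. The function $f^\bigstar$ has jumps of size $N^{-n}$ across $N^n-1$ spheres, half of which have radius $\approx1$. So $\omega_1(f^\bigstar,t)_{L_p}^p\gtrsim tN^{n(1-p)}$ for small $t$. The quotient is unbounded as $N\to\infty$.
\end{rem}

\section{Continuous and compact embeddings of abstract Besov spaces}

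In this section $Y$ is a q-BFL over $(0,1)$ with $\|1\|_Y=\infty$, the set $\Omega\subset\Rn$ is bounded and measurable with $|\Omega|>0$, and $Z=Z(\Omega)$ is an r.i.\ q-BFS. Embeddings into $Z(\Omega)$ are understood in the sense of the restriction $f\mapsto f|_\Omega$.

\begin{defn}
The \emph{abstract Besov space} $\cB=B^k(L,Y)$ consists of all $f\in L$ with
\[
\|f\|_\cB:=\|f\|_L+\|\omega_k(f,\cdot)_L\|_Y<\infty .
\]
For a non-negative sequence $b=(b_j)_{j\ge0}$, extended by zero to $j<0$, we put
\[
\cN(b):=\|Hb\|_L+\inf_{\theta\in\Theta}\|\Phi_L(b,\theta;\cdot)\|_Y .
\]
\end{defn}

For $k=1$ these are the spaces $B(L,Y)$ of \cite[Def.~5.1]{CGO}. To exclude degenerate cases, \emph{we assume that $\cB$ contains a function $f\ne0$ with $f^*(\infty)=0$}. If $1\notin L$, this just means that $\cB\ne\{0\}$.

The functional $\cN$ is homogeneous and monotone. Moreover, $\cN(b+b')\le2\cN(\max\{b,b'\})\lesssim\cN(b)+\cN(b')$. To see this, use for each $j$ the concentration sequence which accompanies the larger of $b_j$ and $b_j'$.

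\begin{lem}\label{lem:local}
Let $e_0:=(1,0,0,\dots)$ and let $x_0$ be a density point of $\Omega$.

\emph{(i)} We have $\cN(e_0)<\infty$. For every $f\in\cB$ there is $b=(b_j)_{j\ge0}$ such that $f^*\le Hb$ on $(0,1)$, $\|Hb\|_L\lesssim\|f\|_L$ and $\cN(b)\lesssim\|f\|_\cB$.

\emph{(ii)} If $\cN(b)<\infty$, there is $g\in\cB$ such that $\|g\|_\cB\lesssim\cN(b)$, $Hb\le g^*$ and $\|Hb\|_Z\lesssim\|g|_\Omega\|_Z$. If $b_j=0$ for $j\le l$, then $g$ vanishes outside $B(x_0,\varrho2^{-l})$.
\end{lem}

\begin{proof}
(i) Apply Theorem \ref{thm:lower} to some $f_0\in\cB\setminus\{0\}$ with $f_0^*(\infty)=0$. By \eqref{eq:size}, $b_j>0$ for some $j\in\Z$. Choose $\theta'\in\Theta$ with $\theta'_{0,s}=\theta_{j,s}$. For $l\ge0$ we have $H_le_0=0$ and
\[
\mu_{W_l(e_0,\theta')}(\lambda)\le2^{jn}\mu_{W_{l+j}(b,\theta)}(b_j\lambda).
\]
So $\Phi_L(e_0,\theta';\cdot)$ is bounded on $(0,1)$ by a multiple of $\omega_k(f_0,\cdot)_L$, and $\cN(e_0)<\infty$.

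Now let $f\in\cB$ and let $b$ be given by Theorem \ref{thm:lower}. By \eqref{eq:size},
\[
\beta:=\sum_{j<0}b_j+f^*(\infty)\le Cf^*(c)\lesssim\|f\|_L .
\]
The sequence $C\big((b_j)_{j\ge0}+\beta e_0\big)$ has the required properties.

(ii) Apply Theorem \ref{thm:upper} with an almost optimal $\theta$ and translate the resulting function by $x_0$. There is $\varepsilon>0$ such that $|\Omega\cap B(x_0,r)|\ge\varepsilon r^n$ for $0<r\le1$. Hence \eqref{eq:gsize} gives $(g|_\Omega)^*(\varepsilon\tau)\ge Hb(\tau)$, and all the assertions follow.
\end{proof}

\begin{thm}\label{thm:emb}
\emph{(a)} $B^k(L,Y)\hookrightarrow Z(\Omega)$ if and only if
\[
\sup_{\cN(b)\le1}\Big\|\sum_{j\ge0}b_j\chi_{(0,2^{-jn})}\Big\|_Z<\infty .
\]

\emph{(b)} $B^k(L,Y)\hookrightarrow\hookrightarrow Z(\Omega)$ if and only if
\begin{equation}\label{eq:compact}
\lim_{l\to\infty}\ \sup_{\cN(b)\le1}\Big\|\sum_{j>l}b_j\chi_{(0,2^{-jn})}\Big\|_Z=0 .
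\end{equation}
\end{thm}

\begin{proof}
Since $\|f|_\Omega\|_Z\lesssim\|f^*\chi_{(0,1)}\|_Z$, part (a) follows from Lemma \ref{lem:local}.

Denote the supremum in \eqref{eq:compact} by $\varepsilon_l$. This sequence is non-increasing. Suppose that $\varepsilon_l>\varepsilon>0$ for all $l$. Then there are sequences $b^l$ with $b^l_j=0$ for $j\le l$, $\cN(b^l)\le1$ and $\|Hb^l\|_Z>\varepsilon$. The corresponding functions $g_l$ from Lemma \ref{lem:local}(ii) are bounded in $\cB$, tend to zero a.e., and satisfy $\|g_l|_\Omega\|_Z\gtrsim\varepsilon$. Convergence in $Z$ implies convergence in measure (\cite[Lem.~3.3]{CGO}), so no subsequence converges in $Z$. Thus \eqref{eq:compact} is necessary.

Conversely, assume \eqref{eq:compact} and let $K$ be the unit ball of $\cB$. We first show that
\begin{equation}\label{eq:equi}
\lim_{t\to0+}\ \sup_{f\in K}\omega_1(f,t)_L=0 .
\end{equation}
For $f\in K$ we have $\omega_k(f,t)_L\le1/\|\chi_{(t,1)}\|_Y$, which tends to zero because $\|1\|_Y=\infty$. For $r,N\in\N$, the polynomial $(z-1)^r-N^{-r}(z^N-1)^r$ is divisible by $(z-1)^{r+1}$. Hence, for $1\le r<k$,
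\[
\omega_r(f,t)_L\lesssim N^{-r}\|f\|_L+C_N\,\omega_{r+1}(f,t)_L,
\]
with $C_N$ independent of $f$ and $t$. Downward induction on $r$ gives \eqref{eq:equi}.

Let $f\in\cB$ and take $b$ from Lemma \ref{lem:local}(i). Then $f^*\le H_lb+\sum_{j\le l}b_j$ on $(0,1)$, and $\sum_{j\le l}b_j\le C_l\|Hb\|_L$ with $C_l:=1/\|\chi_{(0,2^{-ln})}\|_L$. Writing $\varphi(\tau):=\|\chi_{(0,\tau)}\|_Z$, we obtain
\begin{equation}\label{eq:ehrling}
\|f^*\chi_{(0,\tau)}\|_Z\lesssim\varepsilon_l\|f\|_\cB+C_l\,\varphi(\tau)\|f\|_L,\qquad0<\tau\le1,\ l\ge0 .
\end{equation}
In particular, $\cB\hookrightarrow Z(\Omega)$.

Suppose that $\varphi(0+)=0$. By \eqref{eq:ehrling}, $\sup_{f\in K}\|f\chi_E\|_Z\to0$ as $|E|\to0$, $E\subset\Omega$. By \cite[Thm.~3.17]{CGO}, it remains to check that $K$ is precompact in measure on $\Omega$. Since $\lambda\|\chi_{\{|u|>\lambda\}}\|_L\le\|u\|_L$, we have, uniformly in $f\in K$,
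\[
\mu_f(M)\to0\ \text{ as }M\to\infty,\qquad\mu_{\Delta_hf}(\lambda)\to0\ \text{ as }h\to0\quad(\lambda>0).
\]
Let $\psi$ be a compactly supported Lipschitz function equal to $1$ on $\Omega$. For fixed $M$, the functions $\psi f\min\{1,M/|f|\}$, $f\in K$, satisfy the conditions of the Kolmogorov--Riesz theorem in $L_1(\Rn)$. They differ from $f$ on subsets of $\Omega$ whose measure is uniformly small for large $M$. So $K$ is precompact in measure on $\Omega$.

Suppose now that $\varphi(0+)>0$. Then $Z=L_\infty(\Omega)$, and the left-hand side of \eqref{eq:ehrling} is equivalent to $\|f\|_{L_\infty(\Rn)}$. Applying \eqref{eq:ehrling} to $\Delta_hf$ and using \eqref{eq:equi}, we see that $\sup_{f\in K}\|\Delta_hf\|_{L_\infty(\Rn)}\to0$ as $h\to0$. So $K$ is a bounded set of equicontinuous functions, and the Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\begin{cor}\label{cor:opt}
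The functional
\[
\|u\|_X:=\inf\{\cN(b):\ u^*\le Hb\ \text{ on }(0,1)\}
\]
defines an r.i.\ q-BFS $X(\Omega)$. It is the optimal target: $B^k(L,Y)\hookrightarrow Z(\Omega)$ if and only if $X(\Omega)\hookrightarrow Z(\Omega)$.
\end{cor}

\begin{proof}
The functional is homogeneous and monotone, $\|u\|_X\ge\|u^*\chi_{(0,1)}\|_L$ and $\|\chi_\Omega\|_X\le\cN(e_0)<\infty$. Let $u_i^*\le Hb^i$ on $(0,1)$, $i=1,2$, and take $g$ from Lemma \ref{lem:local}(ii) for $b^1+b^2$. Then $(u_1+u_2)^*(\tau)\le g^*(\tau/2)$ on $(0,1)$. Lemma \ref{lem:local}(i), applied to $g(\cdot/2)$, gives the quasi-triangle inequality.

Let $0\le u_m\uparrow u$ with $\sup_m\|u_m\|_X<\infty$. Choose pairs $(b^m,\theta^m)$ which realize $\|u_m\|_X$ up to $1/m$. The numbers $b_j^m$ are bounded for each $j$, and $1\le\theta^m_{j,s}\le2^s$. By Helly's theorem, a subsequence converges pointwise to a pair $(b,\theta)$, and $u^*\le Hb$ on $(0,1)$. Fatou's lemma gives $\mu_{W_l(b,\theta)}\le\liminf\mu_{W_l(b^m,\theta^m)}$, and hence the same inequality for the rearrangements. By Fatou's lemma in $L$ and in $Y$ (\cite[Lem.~3.5]{CGO}), $\|u\|_X\le\lim\|u_m\|_X$. Thus $X$ is an r.i.\ q-BFS.

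By Lemma \ref{lem:local}(i), $\cB\hookrightarrow X(\Omega)$. If $\cB\hookrightarrow Z(\Omega)$ and $u^*\le Hb$ on $(0,1)$, then $\|u\|_Z\lesssim\|Hb\|_Z\lesssim\cN(b)$ by Theorem \ref{thm:emb}(a).
\end{proof}

\section{Applications}

Call $\theta^\circ\in\Theta$ \emph{extremal} for $L$ if $\|W_l(b,\theta^\circ)\|_L\lesssim\|W_l(b,\theta)\|_L$ for all $b$, $\theta$ and $l$. In that case one may put $\theta=\theta^\circ$ in \eqref{eq:lower}, in Theorem \ref{thm:sym}(b) and in the definition of $\cN$. Our criteria then concern numerical sequences only.

\begin{prop}\label{prop:ext}
\emph{(i)} If $L$ is a Banach function space, or $L=L_{p,q}$ with $1<p<\infty$, then $\theta^\circ_{j,s}=1$ is extremal, and
\[
\Phi_L(b,\theta^\circ;2^{-l})\approx\Big\|\sum_{j\le l}2^{(j-l)k}b_j\chi_{[2^{-(j+1)n},2^{-jn})}+\sum_{j>l}b_j\chi_{(0,2^{-jn})}\Big\|_L .
\]

\emph{(ii)} If there is $p\in(0,1)$ such that $\|\phi^*(M\cdot)\|_L\lesssim M^{-1/p}\|\phi\|_L$ for all $\phi$ and $M\ge1$, in particular if $L=L_{p,q}$ with $0<p<1$, then $\theta^\circ_{j,s}=2^s$ is extremal.

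\emph{(iii)} If $L=L_{1,q}$ with $1<q<\infty$, then $\theta^\circ_{j,s}(u)=2^{s(1-u)}$ is extremal, and
\begin{equation}\label{eq:L1q}
\|W_l(b,\theta^\circ)\|_L\approx2^{-lk}\bigg(\sum_{m=1}^\infty\Big(\frac1m\sum_{l-m<j\le l}2^{j(k-n)}b_j\Big)^q\bigg)^{1/q}.
\end{equation}
\end{prop}

\begin{proof}
Write $W=W_l(b,\theta)$ and $W^\circ=W_l(b,\theta^\circ)$. Recall that $1\le\theta_{j,s}\le2^s$.

(i) The quantity
\[
\int(W-\lambda)_+=\sum_{j\le l}2^{-jn}\int_0^1\Big(2^{(j-l)k}b_j-\frac\lambda{\theta_{j,l-j}(u)}\Big)_+du
\]
is least for $\theta=\theta^\circ$. Since $\tau W^{**}(\tau)=\inf_{\lambda\ge0}\big(\lambda\tau+\int(W-\lambda)_+\big)$, we get $(W^\circ)^{**}\le W^{**}$. Now use \cite[Chap.~2, Thm.~4.6]{BS}, or the equivalence $\|\phi^{**}\|_{L_{p,q}}\approx\|\phi\|_{L_{p,q}}$ for $p>1$. The formula for $\Phi_L$ follows from \eqref{eq:copies}.

(ii) In the same way, $\int\min\{W,\lambda\}$ is least for $\theta=\theta^\circ$. So, for all $\lambda,\tau>0$,
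\[
\lambda\mu_{W^\circ}(\lambda)\le\int\min\{W,\lambda\}\le\lambda\tau+\int_\tau^\infty W^* .
\]
Hence $(W^\circ)^*(2\tau)\le\tau^{-1}\int_\tau^\infty W^*\le\sum_{i\ge0}2^iW^*(2^i\tau)$. The quasi-norm of the $i$-th term is $\lesssim2^{i(1-1/p)}\|W\|_L$, and the result follows.

(iii) Let $F:=2^{lk}W$, $v_j:=2^{j(k-n)}b_j$ and $G(y):=\int_{\{2^y<F\le2^{y+1}\}}F$, $y\in\R$. Since $G(y)/2\le2^y\mu_F(2^y)\le\sum_{i\ge0}2^{-i}G(y+i)$, we have $\|F\|_{L_{1,q}}\approx\|G\|_{L_q(\R)}$. Moreover, $G=\sum v_jG_j$, the sum being over $j\le l$ with $v_j>0$, where
\[
G_j(y):=|\{u:\ y<y_j+\log_2\theta_{j,l-j}(u)\le y+1\}|,\qquad y_j:=jn+\log_2v_j .
\]
The function $G_j$ has integral $1$ and is supported in $[y_j-1,y_j+l-j]$. For $i\ge0$, let $V_i$ be the sum of $v_j$ over the block $2^i\le l-j+1<2^{i+1}$.

The indices of this block with $v_j\ge2^{-i-1}V_i$ contribute at least $V_i/2$ to the sum. The corresponding $G_j$ are all supported in one interval of length $C2^i$. Applying H\"older's inequality in each block and adding the $q$-th powers, we get, for every $\theta$,
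\[
\|G\|_q^q\gtrsim\sum_{i\ge0}2^{i(1-q)}V_i^q .
\]
If $\theta=\theta^\circ$, then $G_j\le2/(l-j+1)$. By duality, the Hardy--Littlewood inequality and the discrete Hardy inequality,
\[
\|G\|_q^q\le\Big\|\sum_jv_jG_j^*\Big\|_q^q\le\Big\|\sum_{i\ge0}2^{1-i}V_i\chi_{(0,2^{i+1})}\Big\|_q^q\lesssim\sum_{i\ge0}2^{i(1-q)}V_i^q .
\]
So $\theta^\circ$ is extremal. As $q>1$, the last sum is equivalent to $\sum_i2^{i(1-q)}(V_0+\dots+V_i)^q$, which gives \eqref{eq:L1q}.
\end{proof}

If the sets $E_j$ are nested or disjoint and $|E_{j+1}|\le|E_j|/2$, the discrete Hardy inequality gives $\|\sum_jc_j\chi_{E_j}\|_{L_{p,q}}\approx\|(c_j|E_j|^{1/p})_j\|_{\ell_q}$ for $c_j\ge0$. Let $n\ge2$, $0<p<\infty$, $0<q\le\infty$ and
\[
\alpha:=k+(1/p-1)_+ .
\]
If $p\ne1$ or $p=q=1$, parts (i) and (ii) of Proposition \ref{prop:ext} therefore yield
\begin{equation}\label{eq:Lpq}
\Phi_{L_{p,q}}(b,\theta^\circ;t)\approx\big\|\big(\min\{1,2^jt\}^\alpha\,2^{-jn/p}b_j\big)_j\big\|_{\ell_q}.
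\end{equation}
For example, for $\cB=B^s_{p,q}(\Rn)$ with $0<s<k$ we get $\cN(b)\approx\|(2^{j(s-n/p)}b_j)_j\|_{\ell_q}$. Then \eqref{eq:compact} replaces the sufficient conditions of \cite[Thm.~6.3]{CGO} by a necessary and sufficient one. We conclude with the limiting smoothness $s=\alpha$, where the rate of concentration matters.

\begin{thm}\label{thm:lip}
Let $0<p<\infty$ and $0<q\le\infty$, and assume that $1/r:=1/p-\alpha/n>0$. Let $X(\Omega)$ be the optimal r.i.\ target of the Lipschitz space with the quasi-norm
\[
\|f\|_{L_{p,q}}+\sup_{0<t<1}t^{-\alpha}\omega_k(f,t)_{L_{p,q}} .
\]

\emph{(i)} If $p\ne1$ or $p=q=1$, then $X(\Omega)=L_{r,q}(\Omega)$.

\emph{(ii)} If $p=1<q<\infty$, then
\[
\|u\|_X\approx\sup_{l\ge0}\bigg(\sum_{m=1}^\infty\Big(\frac1m\sum_{\substack{l-m<j\le l\\ j\ge0}}2^{-jn/r}u^*(2^{-(j+1)n})\Big)^q\bigg)^{1/q}.
\]
In this case the Lipschitz space is embedded into $L_{r,\infty}(\Omega)$, but not into $L_{r,s}(\Omega)$ for any $s<\infty$, and $X(\Omega)\ne L_{r,\infty}(\Omega)$.
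\end{thm}

\begin{proof}
The condition $1/r>0$ forces $n\ge2$. Put $v_j:=2^{-jn/r}b_j$, so that $v_j=0$ for $j<0$. Let $\|v\|_*:=\|v\|_{\ell_q}$ in case (i), and
\[
\|v\|_*:=\sup_{l\ge0}\bigg(\sum_{m=1}^\infty\Big(\frac1m\sum_{l-m<j\le l}v_j\Big)^q\bigg)^{1/q}
\]
in case (ii). In both cases $\|Hb\|_L+2^{l\alpha}\|H_lb\|_L\lesssim\|v\|_{\ell_\infty}\le\|v\|_*$. So \eqref{eq:Lpq} and \eqref{eq:L1q} give $\cN(b)\approx\|v\|_*$. In particular, $\cN(e_0)<\infty$. By Theorem \ref{thm:upper}, the space contains a non-zero function with compact support, and Corollary \ref{cor:opt} applies.

Put $w_j:=2^{-jn/r}u^*(2^{-(j+1)n})$, $j\ge0$. The inequality $u^*\le Hb$ holds on $(0,1)$ if and only if
\[
w_j\le\sum_{i\ge0}2^{-in/r}v_{j-i}\qquad\text{for all }j\ge0 .
\]
This is satisfied by $v=w$. It implies $\|w\|_*\lesssim\|v\|_*$, since shifts to the right do not increase $\|\cdot\|_*$. Hence $\|u\|_X\approx\|w\|_*$, which proves (i) and the formula in (ii).

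In case (ii), $X\hookrightarrow L_{r,\infty}$ because $\|w\|_{\ell_\infty}\le\|w\|_*$. The inclusion is strict, since $\|w\|_*=\infty$ when $w_j=1$ for all large $j$. Finally, let $v_j=1$ if $j$ is a power of two and $v_j=0$ otherwise. Then $\sum_{l-m<j\le l}v_j\le2+\log_2m$, so $\|v\|_*<\infty$. But $v\notin\ell_s$, and hence $Hb\notin L_{r,s}$, for every $s<\infty$.
\end{proof}

\begin{rem}\label{rem:needed}
For $p>1$ and for $p=q=1$, part (i) is the classical Sobolev embedding with its optimal Lorentz target. Part (ii) shows that the full class $\Theta$ cannot be replaced by families independent of $u$, such as $\theta_{j,s}=1$ (smooth bumps) or $\theta_{j,s}=2^s$ (splines). For such families, the functions $G_j$ in the proof of Proposition \ref{prop:ext} are characteristic functions of unit intervals, so $\|G\|_q\ge\|(v_j)_{j\le l}\|_{\ell_q}$. Testing with them alone would therefore predict an embedding into $L_{r,q}(\Omega)$, which is false.
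\end{rem}

\end{document}
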